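\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathfrak p}
\newcommand{\bH}{\mathbf H}
\newcommand{\bJ}{\mathbf J}
\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sV}{{}^*V}
\newcommand{\sG}{{}^*\Gamma}
\newcommand{\sN}{{}^*\mathbb N}
\newcommand{\st}{\operatorname{st}}

\title{Uniform lower bounds for polynomial multi-correlation\\ functions along IP sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
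\maketitle

\begin{abstract}
Let $T_1,\dots,T_\ell$ be commuting invertible measure preserving transformations, let $p_1,\dots,p_\ell\in\Z[x_1,\dots,x_d]$ have zero constant term, and put
\[
I_A(n)=\mu(A\cap T_1^{-p_1(n)}A\cap\dots\cap T_\ell^{-p_\ell(n)}A).
\]
Bergelson and Zelada proved that, for linearly independent polynomials, the set $\{I_A>\mu^{\ell+1}(A)-\epsilon\}$ becomes IP$^*$ after a set of density zero is added to it. At this threshold both the independence and the exceptional set are necessary. We remove both by lowering the threshold: for every family of polynomials, the set $\{I_A>c\}$ is IP$^*$, where $c>0$ depends only on $\mu(A)$, $\ell$, $d$ and the degrees. This answers a question going back to Bergelson and McCutcheon, whose positive answer had been derived from the Density Polynomial Hales--Jewett conjecture. We also show that $c$ cannot be a power of $\mu(A)$ even for a single ergodic transformation, which answers a question of Bergelson and Zelada.
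\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Known results on sets of large returns}

Let $T_1,\dots,T_\ell$ be commuting invertible measure preserving transformations of a probability space $(X,\mathcal A,\mu)$, let $A\in\mathcal A$, and let $p_1,\dots,p_\ell\in\Z[x_1,\dots,x_d]$. We study the sets on which the multi-correlation function
\[
I_A(n)=\mu(A\cap T_1^{-p_1(n)}A\cap\dots\cap T_\ell^{-p_\ell(n)}A),\qquad n\in\Z^d,
\]
is large.

Given distinct $n_1,n_2,\ldots\in\Z^d$, the sums $n_\alpha=\sum_{i\in\alpha}n_i$ over finite non-empty $\alpha\subseteq\N$ form an \emph{IP set}. With $r$ generators in place of infinitely many, they form an \emph{IP$_r$ set}. A set is IP$^*$ if it meets every IP set, IP$_r^*$ if it meets every IP$_r$ set, and IP$_0^*$ if it is IP$_r^*$ for some $r$. It is A-IP$_0^*$ (``almost'' IP$_0^*$) if its union with some set of zero upper Banach density $d^*$ is IP$_0^*$. Sets of each of these kinds are syndetic, and the IP$^*$ sets and the IP$_0^*$ sets are each closed under finite intersections.

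For single recurrence one has the following polynomial form of Khintchine's theorem.

\begin{thm}[Bergelson, Furstenberg and McCutcheon \cite{BFM}]
If $\ell=1$ and $p_1(0)=0$, then $\{I_A>\mu^2(A)-\epsilon\}$ is IP$^*$ for every $\epsilon>0$.
\end{thm}

For multiple recurrence, the IP polynomial Szemer\'edi theorem retains the IP$^*$ property but gives no lower bound.

\begin{thm}[Bergelson and McCutcheon \cite{BM}]\label{t:BM}
If $p_1(0)=\dots=p_\ell(0)=0$ and $\mu(A)>0$, then $\{I_A>0\}$ is IP$^*$.
\end{thm}

Lower bounds of Khintchine type on a syndetic set were found for linearly independent polynomials by Frantzikinakis and Kra \cite{FrKr} for one transformation, and by Frantzikinakis and Kuca \cite{FrKu} in general. These results were sharpened in the main theorem of \cite{BZ}. Polynomials are \emph{jointly intersective} if they have a common root modulo every positive integer.

\begin{thm}[Bergelson and Zelada {\cite[Theorem 1.16]{BZ}}]\label{t:BZ}
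Non-constant polynomials $p_1,\dots,p_\ell$ are linearly independent and jointly intersective if and only if every set of the form $\{I_A>\mu^{\ell+1}(A)-\epsilon\}$, $\epsilon>0$, has an A-IP$_0^*$ translate. If the constant terms vanish, no translation is needed.
\end{thm}

Theorem \ref{t:BZ} excludes linearly dependent families, and it gives no information on a set of density zero, which may contain an IP set. Neither feature can be removed if the threshold is a power of $\mu(A)$ \cite[Corollary 1.18 and Theorem 8.1]{BZ}. What one may hope for is a positive answer to the following question. It is a case of \cite[p.~78, Question 2]{BM}, and it is singled out in \cite[Question 1.21]{BZ}, for $d=1$, as a principal motivation for that work.

\begin{question}\label{q}
Suppose that $p_1(0)=\dots=p_\ell(0)=0$ and $\mu(A)>0$. Is $\{I_A>c\}$ an IP$^*$ set for some $c>0$?
\end{question}

For polynomials of degree one the answer is positive by the work of Furstenberg and Katznelson \cite{FK85,FK91}. In general, a positive answer was deduced in \cite[Theorem A1]{BZ} from the Density Polynomial Hales--Jewett conjecture (DPHJ), which is open. For one transformation and independent polynomials, Holikov and Shalom \cite{HoSh}, following Kra and Shalom \cite{KS}, obtained large intersections along the special class of IP sets with rational spectrum.

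\subsection{Uniform returns along IP sets: the main result}

We answer Question \ref{q} unconditionally, with a constant that depends neither on the system nor on the coefficients of the polynomials.

\begin{thm}\label{t:main}
Let $d,k,\ell\in\N$ and $\delta>0$. There is a constant $c=c(d,k,\ell,\delta)>0$ with the following property. Let $D\in\N$, let $(T^g)_{g\in\Z^D}$ be a measure preserving action on a probability space $(X,\mathcal A,\mu)$, and let $q_1,\dots,q_\ell\colon\Z^d\to\Z^D$ be polynomial maps with integer coefficients, degree at most $k$ and zero constant term. Then, for every $A\in\mathcal A$ with $\mu(A)\ge\delta$, the set
\[
\{n\in\Z^d\mid \mu(A\cap T^{-q_1(n)}A\cap\dots\cap T^{-q_\ell(n)}A)>c\}
\]
is IP$^*$. In particular, $\{I_A>c\}$ is IP$^*$ whenever $p_1,\dots,p_\ell$ have degree at most $k$ and zero constant term.
\end{thm}

By Furstenberg's correspondence principle, the set
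\[
\{n\in\Z^d\mid d^*(E\cap(E-q_1(n))\cap\dots\cap(E-q_\ell(n)))>c\}
\]
is then IP$^*$ for every $E\subseteq\Z^D$ with $d^*(E)\ge\delta$.

Theorem \ref{t:main} strengthens Theorem \ref{t:BZ} in two ways. First, under the hypotheses of that theorem, the correlation can be kept uniformly positive on the exceptional set.

\begin{cor}\label{c:indep}
There is $c'=c'(d,k,\ell,\delta)>0$ with the following property. Let $p_1,\dots,p_\ell$ be linearly independent, jointly intersective, and of degree at most $k$. Let $\mu(A)\ge\delta$ and $\epsilon>0$. Then there are $u\in\Z^d$, a set $E$ which is both IP$^*$ and A-IP$_0^*$, and a set $F$ with $d^*(F)=0$, such that
\[
I_A>c'\ \text{ on } u+E,\qquad I_A>\mu^{\ell+1}(A)-\epsilon\ \text{ on } u+(E\setminus F).
\]
If the constant terms vanish, one can take $u=0$.
\end{cor}

Second, with the help of a recent theorem of Andreevski and Hern\'andez \cite{AH}, the A-IP$_0^*$ property extends to dependent families in one variable.

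\begin{cor}\label{c:dep}
Let $p_1,\dots,p_\ell\in\Z[x]$ have degree at most $k$ and zero constant term, and let $\mu(A)\ge\delta$. Then $\{I_A>c(1,k,\ell,\delta)/2\}$ is both IP$^*$ and A-IP$_0^*$.
\end{cor}

The systems used in \cite{BZ} to rule out power thresholds are not ergodic, and \cite[Question 1.11]{BZ} asks whether ergodic examples exist. They do.

\begin{thm}\label{t:erg}
Let $p_1,p_2\in\Z[x_1,\dots,x_d]$ be distinct non-zero polynomials with zero constant term, and let $r\in\N$. There are an ergodic invertible system $(X,\mathcal A,\mu,T)$, a set $A$ with $\mu(A)>0$, and an IP set on which
\[
\mu(A\cap T^{-p_1(n)}A\cap T^{-p_2(n)}A)\le \mu^r(A)/2 .
\]
\end{thm}

Theorem \ref{t:main} does not recover all of the conditional result \cite[Theorem A1]{BZ}, in which the set is IP$_r^*$ and $c$ does not depend on $d$. We prove neither of these refinements, and we obtain no explicit value of $c$. The IP$_r^*$ property appears to be open even for $\ell=1$; see \cite[Question 5.2]{Fa}.

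\subsection{The method}

We pass to an ultraproduct of putative counterexamples. Theorem \ref{t:BM} does not apply there, because its proof relies on the finite generation of a group of polynomials, and this is lost in the limit. We therefore reprove multiple recurrence in the ultraproduct, using only extensions that are detected by box seminorms. For such extensions, almost periodicity along a polynomial passes to all of its \emph{nonstandard} multiples (Corollary \ref{c:box}). This makes an induction on rank possible.

Several ingredients come from earlier work. The splitting into a compact part, treated by a coloring theorem, and a mixing part is the scheme of \cite{FK85,BL96,BM}. The seminorms are modeled on those of Host and Kra \cite{HK} and Host \cite{Ho}; other IP versions appear in \cite{KS}. The uniform almost periodicity of dual functions is an idea of Tao \cite{Tao}, and box seminorm factors of ultraproducts were used by Tao and Ziegler \cite{TZ}. The induction on polynomial families is Bergelson's PET \cite{Be}, arranged as in Leibman \cite{Le}. The two substantial results quoted in the proof of Theorem \ref{t:main} are the projection theorem of \cite{BFM} and the polynomial Hales--Jewett theorem \cite{BL99}.

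Section \ref{s:back} collects background material. Section \ref{s:ultra} introduces the ultraproduct and its factors. Sections \ref{s:pet} and \ref{s:lift} treat the mixing and the compact parts of an extension, and Section \ref{s:end} finishes the proof of Theorem \ref{t:main}. The corollaries are proved in Section \ref{s:cor}, and Theorem \ref{t:erg} in Section \ref{s:erg}.

\section{Background on ultrafilters, seminorms and colorings}\label{s:back}

Fix $d,k,D$, and write $\Gamma=\Z^d$ and $[r]=\{1,\dots,r\}$. A \emph{system} is a measure preserving $\Z^D$-action on a standard Borel probability space. Functions are real valued, and $T^gf=f\circ T^g$.

Let $V$ be the group of polynomial maps $\Gamma\to\Z^D$ with integer coefficients, degree at most $k$ and zero constant term. It is free abelian of finite rank. For $h\in\Gamma$ put
\[
\partial_hq(n)=q(n+h)-q(n)-q(h).
\]
The endomorphism $\partial_h$ of $V$ lowers degrees, and $\partial_hV\subseteq NV$ when $h\in N\Gamma$.

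\subsection{Idempotent ultrafilters}

Let $\p$ be an idempotent ultrafilter on $\Gamma$, and write $\lim_n$ for the limit along $\p$. Idempotence means that $\lim_nx_n=\lim_h\lim_nx_{h+n}$ for sequences in compact Hausdorff spaces. Every $N\Gamma$ belongs to $\p$, and every IP set belongs to some idempotent ultrafilter \cite{HS}. We will use the following standard form of van der Corput's lemma.

\begin{lem}\label{l:vdc}
If $(x_n)$ is a bounded sequence in a real Hilbert space with weak limit $x$ along $\p$, then $\|x\|^2\le\lim_h\lim_n\langle x_{n+h},x_n\rangle$.
\end{lem}

\begin{proof}
Call the right side $\rho$, and let $y_i=x_{n_i+\dots+n_L}$ for $i\in[L]$. Under $\lim_{n_1}\cdots\lim_{n_L}$, each $y_i$ tends weakly to $x$, and $\langle y_i,y_j\rangle\to\rho$ for $i<j$. Averaging the $y_i$ gives $\|x\|^2\le\rho+O(1/L)$.
\end{proof}

\begin{thm}[{\cite[Theorem 1.8]{BFM}}; see \cite{Sch} for the ultrafilter form]\label{t:proj}
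For every system and every $q\in V$, the weak operator limit $P_q=\lim_nT^{q(n)}$ is an orthogonal projection on $L^2(\mu)$.
\end{thm}

The projections $P_q$ commute with the action and with each other. Moreover, $P_qf=f$ if and only if $\lim_n\|T^{q(n)}f-f\|_2=0$. For a fixed $f$, the polynomials $q$ with this property form a subgroup. Hence, if $q_1,\dots,q_t$ generate $H\le V$, then $P_H=P_{q_1}\cdots P_{q_t}$ is the projection onto the functions fixed by all $P_q$, $q\in H$. It is positive and fixes the constants, so it is the conditional expectation on an invariant $\sigma$-algebra. We write
\[
\lim_{\lambda\to H}\varphi(\lambda)=\lim_{n_1}\cdots\lim_{n_t}\varphi\big(q_1(n_1)+\dots+q_t(n_t)\big).
\]
For any choice of generators, $\lim_{\lambda\to H}T^\lambda=P_H$ weakly.

\subsection{Box seminorms}

For a list $\bH=(H_1,\dots,H_s)$ of subgroups of $V$, define a measure $\mu^{\bH}$ on $X^{\{0,1\}^s}$ by $\mu^\emptyset=\mu$ and
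\[
\int F_0\otimes F_1\,d\mu^{\bH,H}=\int P_HF_0\cdot P_HF_1\,d\mu^{\bH}.
\]
Here $P_H$ refers to the diagonal action on $\mu^\bH$. Each $\mu^\bH$ is invariant under the diagonal action and has all marginals equal to $\mu$. For bounded $f$ put
\[
f^\otimes=\bigotimes_{\omega\in\{0,1\}^s}f,\qquad \|f\|_\bH=\Big|\int f^\otimes d\mu^\bH\Big|^{1/2^s}.
\]
With inner products and norms taken in $L^2(\mu^\bH)$, we have
\begin{equation}\label{e:inner}
\|fg\|_\bH^{2^s}=|\langle f^\otimes,g^\otimes\rangle|,\qquad \|f\|_{\bH,H}^{2^s}=\|P_Hf^\otimes\|_2 .
\end{equation}
Therefore $\lim_{\lambda\to H}\|f\,T^\lambda f\|_\bH=\|f\|^2_{\bH,H}$, and
\begin{equation}\label{e:mix}
\lim_{\lambda\to H}\|g\,T^\lambda f\|_\bH\le\|g\|_\infty\|f\|_{\bH,H}.
\end{equation}
We also have the Gowers--Cauchy--Schwarz inequality
\begin{equation}\label{e:gcs}
\Big|\int\bigotimes_\omega f_\omega\,d\mu^\bH\Big|\le\prod_\omega\|f_\omega\|_\bH .
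\end{equation}
Indeed, \eqref{e:gcs} for $\bH$ gives
\[
\Big\|P_H\bigotimes_\omega f_\omega\Big\|_2^2=\lim_{\lambda\to H}\int\bigotimes_\omega (f_\omega T^\lambda f_\omega)\,d\mu^\bH\le\prod_\omega\|f_\omega\|_{\bH,H}^2,
\]
and the Cauchy--Schwarz inequality then yields \eqref{e:gcs} for $(\bH,H)$.

\subsection{A coloring lemma}

The polynomial Hales--Jewett theorem \cite{BL99} states that for all $k,t,L$ there is $r$ with the following property. For every $L$-coloring of the subsets of $[r]^k\times[t]$, there are a non-empty $\gamma\subseteq[r]$ and a set $a$ disjoint from $\gamma^k\times[t]$ such that $a$ and the sets $a\cup(\gamma^k\times\{i\})$, $i\in[t]$, have the same color. We use it in the following form (cf.\ \cite[Lemma A2]{BZ}).

\begin{lem}\label{l:phj}
For all $k,t,L$ there are $r\in\N$ and a finite family of integer arrays $(c_{i,\beta})$, indexed by $i\in[t]$ and $\emptyset\ne\beta\subseteq[r]$, with the following property. Let $v_1,\dots,v_t$ be polynomial maps between two abelian groups, of degree at most $k$ and vanishing at $0$. Let $n_1,\dots,n_r$ lie in their domain, and let $W$ be the set of the sums $\sum_{i,\beta}c_{i,\beta}v_i(n_\beta)$ given by these arrays. Then, for every $L$-coloring of $W$, there are $w\in W$ and a non-empty $\gamma\subseteq[r]$ such that all $w+v_i(n_\gamma)$, $i\in[t]$, lie in $W$ and have the same color.
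\end{lem}

\begin{proof}
Put $\eta_i(\beta)=\sum_{\beta'\subseteq\beta}(-1)^{|\beta\setminus\beta'|}v_i(n_{\beta'})$. This vanishes unless $1\le|\beta|\le k$, and $v_i(n_\gamma)=\sum_{\beta\subseteq\gamma}\eta_i(\beta)$. For each $\beta$ with $1\le|\beta|\le k$, fix a tuple $\tau_\beta\in[r]^k$ whose set of entries is $\beta$. Let $\pi(a)=\sum_{(\tau_\beta,i)\in a}\eta_i(\beta)$. If $a$ is disjoint from $\gamma^k\times[t]$, then $\pi(a\cup(\gamma^k\times\{i\}))=\pi(a)+v_i(n_\gamma)$. Take $W$ to be the image of $\pi$ and pull the coloring back.
\end{proof}

\section{Almost periodic factors of an ultraproduct}\label{s:ultra}

\subsection{The ultraproduct and generic elements}

In Sections \ref{s:ultra}--\ref{s:end} we fix systems $(X_m,\mu_m,T_m)$ and idempotent ultrafilters $\p_m$ on $\Gamma$, $m\in\N$, together with a non-principal ultrafilter on $\N$. \emph{Internal} objects are ultraproducts of sequences of objects, and $\st$ denotes the standard part. In this way we obtain $\sN$, $\sG$, $\sV$, the group $G={}^*\Z^D$, and an internal idempotent $\p$.

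An internal subgroup $H\le\sV$ has a standard finite rank and is generated over ${}^*\Z$ by finitely many elements. We write $H+q$ for $H+{}^*\Z q$.

Let $(\Omega,\mu)$ be the Loeb probability space of the ultraproduct of the $X_m$. The group $G$ acts on it. Every $f\in L^\infty(\Omega)$ is the standard part of a bounded internal function, called a lift of $f$. For a finite list $\bH$ of internal subgroups, let $\|f\|_\bH$ be the standard part of the corresponding quantity for a lift. This does not depend on the lift, because the marginals of $\mu_m^\bH$ equal $\mu_m$.

A set $E\subseteq\sG$ is \emph{generic} if it contains a countable intersection of internal members of $\p$. A property holds \emph{for generic $n$} if it holds on a generic set. The following facts are consequences of countable saturation and of idempotence.
\begin{itemize}
\item[(G1)] Generic sets are non-empty, and countable intersections of generic sets are generic.
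\item[(G2)] Of an internal set and its complement, one is generic. If $\varphi$ is a bounded internal function, then $\st\varphi(n)=\st\lim_n\varphi(n)$ for generic $n$.
\item[(G3)] If $E$ is generic, then $E-h$ is generic for generic $h$. For every $N\in\sN$, the set $N\,\sG$ is generic.
\end{itemize}
In the phrase ``for generic $h$ and generic $n$'', the set of admissible $n$ may depend on $h$. Given generators $q_1,\dots,q_t$ of $H$, ``for generic $\lambda\to H$'' means for $\lambda=\sum q_i(n_i)$, with $n_1,\dots,n_t$ generic in this order.

All $\sigma$-algebras are taken modulo null sets. A \emph{factor} is a $G$-invariant sub-$\sigma$-algebra, and \emph{separable} means countably generated. We write $f\perp Y$ if $\E(f|Y)=0$, and $T^g\cB$ for the $\sigma$-algebra generated by $T^gL^\infty(\cB)$. Density of a set of functions refers to the $L^2$ norm.

\subsection{The factors $\cZ_\bH$}

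\begin{defn}
Let $Y$ be a factor and let $\Lambda\le G$ be a subgroup, not necessarily internal. A function $f\in L^\infty(\Omega)$ is \emph{almost periodic over $Y$ along $\Lambda$} if for every $\epsilon>0$ there are $g_1,\dots,g_L,\theta\in L^\infty(\Omega)$, with $\theta\ge0$ and $\int\theta<\epsilon$, such that for each $\lambda\in\Lambda$
\begin{equation}\label{e:ap}
\Big|T^\lambda f-\sum_{l=1}^L\phi_lg_l\Big|\le\theta\quad\text{a.e.}
\end{equation}
for suitable $Y$-measurable $\phi_l$ with $|\phi_l|\le1$.

Given an internal $H\le\sV$, we call $\Lambda$ \emph{$H$-large} if, for each $q\in H$, we have $q(n)\in\Lambda$ for generic $n$. Let $AP_H(Y)$ be the set of functions that are almost periodic over $Y$ along some $H$-large subgroup.
\end{defn}

Countable intersections of $H$-large subgroups are $H$-large. The set $AP_H(Y)$ is a $G$-invariant algebra containing $L^\infty(Y)$. To check closure under products, multiply the approximations for $f$ and $f'$. The error is at most $\|f'\|_\infty\theta+(\sum_l\|g_l\|_\infty)\theta'$, and $\theta'$ can be chosen after the $g_l$.

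Let $K_H(Y)\supseteq Y$ be the factor generated by $AP_H(Y)$. It increases with $Y$, and $AP_H(Y)$ is dense in $L^2(K_H(Y))$.

\begin{lem}\label{l:sep}
For every separable $\cB\subseteq K_H(Y)$ there are a separable $\cB'\subseteq K_H(Y)$ and an $H$-large $\Lambda$ such that $T^\lambda\cB\subseteq Y\vee\cB'$ for all $\lambda\in\Lambda$.
\end{lem}

\begin{proof}
Countably many elements of $AP_H(Y)$ generate a $\sigma$-algebra containing $\cB$. Let $\Lambda$ be the intersection of their subgroups. Inequality \eqref{e:ap} persists if $g_l$ and $\theta$ are replaced by their conditional expectations on $K_H(Y)$. Let $\cB'$ be generated by the resulting functions $g_l$, for $\epsilon=1,\frac12,\frac13,\dots$
\end{proof}

Let $\cZ_\emptyset$ be the trivial factor, and put $\cZ_{\bH,H}=K_H(\cZ_\bH)$. If $\bH$ is a sublist of $\bH'$, then $\cZ_\bH\subseteq\cZ_{\bH'}$. Taking $\Lambda=\{0\}$ shows that $K_{\{0\}}(Y)$ is the whole Loeb $\sigma$-algebra.

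\begin{prop}\label{p:box}
Let $f\in L^\infty(\Omega)$. Then $\|f\|_\bH=0$ if and only if $f\perp\cZ_\bH$.
\end{prop}

\begin{proof}
This is clear for the empty list. Assume it for a list $\bH$ of length $s$, and consider $(\bH,H)$. We may suppose that $|f|\le1$.

Suppose that $\|f\|_{\bH,H}=0$, and let $\cB$ be separable. Apply \eqref{e:mix} and (G2) to each $g$ in a countable dense subset of $L^\infty(\cB)$. By the induction hypothesis, for any finite generating set of $H$,
\begin{equation}\label{e:orth}
T^\lambda f\perp\cZ_\bH\vee\cB\quad\text{for generic }\lambda\to H .
\end{equation}
Let $f'$ be almost periodic over $\cZ_\bH$ along a subgroup $\Lambda$ which contains $q_i(n)$, for generic $n$, for each of the chosen generators $q_i$. There is a separable $\cB$ such that $T^\lambda f'$ is $\cZ_\bH\vee\cB$-measurable for all $\lambda\in\Lambda$. For generic $\lambda\to H$ we get
\begin{equation}\label{e:orth2}
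\int ff'\,d\mu=\int T^\lambda f\cdot T^\lambda f'\,d\mu=0.
\end{equation}
This applies to all $f'\in AP_H(\cZ_\bH)$, so $f\perp\cZ_{\bH,H}$.

For the converse we work with a lift of $f$ bounded by $1$ and with the internal measure $\nu=\mu^\bH$. Write $\E_0$ for the conditional expectation on the coordinate $\omega=0$. Put
\[
\Phi=P_Hf^\otimes,\qquad f_*=\bigotimes_{\omega\ne0}f,\qquad u=\E_0(f_*\Phi).
\]
Then $\|f\|_{\bH,H}^{2^{s+1}}=\st\int fu$. It therefore suffices to prove that $\st u\in AP_H(\cZ_\bH)$.

Let $\Lambda$ consist of the $\lambda\in G$ for which $\|T^\lambda\Phi-\Phi\|_{L^2(\nu)}$ is infinitesimal. This is a subgroup, and it is $H$-large because $P_q\Phi=\Phi$ for every $q\in H$.

Fix $L\in\N$. The vectors $T^\lambda f^\otimes-\Phi$ have norm at most $2$ and tend weakly to $0$ as $\lambda\to H$. So we can successively choose $\lambda_1,\dots,\lambda_L\in G$ for which their pairwise inner products are at most $1/L$. Then $\Phi_L=\frac1L\sum_lT^{\lambda_l}f^\otimes$ satisfies $\|\Phi-\Phi_L\|_2^2\le5/L$. For $\lambda\in\Lambda$,
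\[
\big|T^\lambda u-\E_0(T^\lambda f_*\cdot\Phi_L)\big|\le\E_0|T^\lambda\Phi-\Phi|+\E_0|\Phi-\Phi_L| .
\]
The first term on the right has standard part $0$ a.e. The second does not depend on $\lambda$ and has integral at most $\sqrt{5/L}$. Finally,
\[
\E_0(T^\lambda f_*\cdot\Phi_L)=\sum_{l=1}^L\phi_l\,\frac{T^{\lambda_l}f}L,\qquad
\phi_l=\E_0\Big(\bigotimes_{\omega\ne0}T^\lambda f\cdot T^{\lambda_l}f\Big),\qquad|\phi_l|\le1 .
\]
By \eqref{e:gcs} and the induction hypothesis, $\st\phi_l$ is orthogonal to every bounded function $f_0\perp\cZ_\bH$. Hence it is $\cZ_\bH$-measurable, and \eqref{e:ap} holds.
\end{proof}

Formulas \eqref{e:orth} and \eqref{e:orth2} now give the following.

\begin{cor}\label{c:box}
Let $q_1,\dots,q_t$ generate $H$ over ${}^*\Z$.
\begin{itemize}
\item[(a)] If $f\in L^\infty(\Omega)$ satisfies $f\perp\cZ_{\bH,H}$ and $\cB$ is separable, then $T^\lambda f\perp\cZ_\bH\vee\cB$ for generic $\lambda\to H$.
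\item[(b)] If $f$ is almost periodic over $\cZ_\bH$ along $\Lambda$, and $q_1(n),\dots,q_t(n)\in\Lambda$ for generic $n$, then $f$ is $\cZ_{\bH,H}$-measurable.
\end{itemize}
\end{cor}

\section{A relative independence result}\label{s:pet}

A subgroup $\cV\le\sV$, not necessarily internal, is \emph{admissible} if it contains $N\,\sV$ for some $N\in\sN$. In that case $\partial_h\sV\subseteq\cV$ for generic $h$. An internal subgroup $H$ is \emph{stable} if, for each $q\in H$, we have $\partial_hq\in H$ for generic $h$.

In this section we fix an admissible $\cV$, a stable $H$ and a list $\bH$. Put
\[
\mathcal H=\{H+q\mid q\in\cV\setminus H\}.
\]
We also fix a finite or infinite sequence $H_1',H_2',\dots$ in $\mathcal H$, and write $\bH_t=(\bH,H'_1,\dots,H_t')$. For a finite list $\bJ$ of members of $\mathcal H$ set
\[
Y_\bJ=\bigvee_t\cZ_{\bH_t,\bJ},\qquad Y=Y_\emptyset,\qquad Z=K_H(Y).
\]
A bounded function $f$ is \emph{uniform} if $f\perp Y_\bJ$ for every $\bJ$. Translates of uniform functions are uniform.

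\begin{lem}\label{l:two}
{\rm(a)} Let $q\in\cV\setminus H$, let $f\perp Y_{\bJ,H+q}$ be bounded, and let $g\in L^\infty(Z)$. Then $g\,T^{q(h)}f\perp Y_\bJ$ for generic $h$.

{\rm(b)} Let $(F_n)_{n\in\sG}$ be the standard part of a uniformly bounded internal family of functions. Suppose that $F_{n+h}F_n\perp Y$ for generic $h$ and generic $n$. Then, for every separable $\cB$, we have $F_n\perp Y\vee\cB$ for generic $n$.
\end{lem}

\begin{proof}
(a) Take $\cB'$ and $\Lambda$ from Lemma \ref{l:sep}, applied to the $\sigma$-algebra generated by $g$. Apply Corollary \ref{c:box}(a) to each list $(\bH_t,\bJ)$ and the group $H+q$, taking $q$ as the first generator. For generic $h$ and generic $\lambda\to H$ we obtain $\lambda\in\Lambda$ and $T^{q(h)+\lambda}f\perp Y_\bJ\vee\cB'$. Since $T^\lambda g$ is $Y\vee\cB'$-measurable, $T^\lambda(g\,T^{q(h)}f)\perp Y_\bJ$. The claim follows because $Y_\bJ$ is invariant.

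(b) Fix $t$ and apply Lemma \ref{l:vdc} to the vectors $F_n^\otimes$ in the internal space $L^2(\mu^{\bH_t})$. By Proposition \ref{p:box}, \eqref{e:inner} and (G2), their weak limit has infinitesimal norm. So, for each bounded $g$, we have $\|gF_n\|_{\bH_t}=0$ for generic $n$. Now let $t$ vary, and let $g$ run through a countable dense subset of $L^\infty(\cB)$.
\end{proof}

Let $q_*\in\cV$, let $Q\subseteq\cV$ be finite, and let $f\in L^\infty(Z)$. We say that $O(q_*,Q,f)$ holds if, for every separable $\cB\subseteq Z$,
\[
T^{q_*(n)}f\perp Y\vee\bigvee_{q\in Q}T^{q(n)}\cB\quad\text{for generic }n .
\]

\begin{prop}\label{p:pet}
If $f\in L^\infty(Z)$ is uniform and $q_*-q\notin H$ for all $q\in Q$, then $O(q_*,Q,f)$ holds.
\end{prop}

\begin{proof}
$\bullet$ \emph{Step 1: Reductions.} The property $O$ is unchanged if the same element of $\cV$ is subtracted from $q_*$ and from all members of $Q$. By Lemma \ref{l:sep}, it depends on $Q$ only through the cosets of $H$ that meet $Q$.

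Suppose that $0\in Q$, and put $Q_1=Q\setminus H$. We may then replace $Q$ by $Q_1\cup\{0\}$. By Lemma \ref{l:two}(b) and (G1), it suffices to show that for all $g_q\in L^\infty(Z)$ the functions
\[
F_n=T^{q_*(n)}f\prod_{q\in Q_1}T^{q(n)}g_q
\]
satisfy
\begin{equation}\label{e:goal}
F_{n+h}F_n\perp Y\quad\text{for generic $h$ and generic $n$.}
\end{equation}
We write $q_h=q+\partial_hq$, so that $T^{q(n+h)}g=T^{q_h(n)}T^{q(h)}g$. If $q\in\cV$, then $q_h\in\cV$ for generic $h$.

Next we define degrees modulo $H$. Put $H^{(0)}=H$ and
\[
H^{(e+1)}=\{q\in\sV\mid\partial_hq\in H^{(e)}\text{ for generic }h\}.
\]
These are internal subgroups. They increase with $e$ because $H$ is stable, and $H^{(k)}=\sV$. For the rest of the proof, $\deg q$ is the least $e$ with $q\in H^{(e)}$. By (G2), if $\deg q=e\ge1$, then $\deg\partial_hq=e-1$ for generic $h$.

\smallskip
$\bullet$ \emph{Step 2: The linear case.} Let $Q=\{q_1,\dots,q_t\}$ consist of elements that are distinct modulo $H$, and suppose that $\deg(q_*-q_i)=1$ for all $i$. We prove by induction on $t$ that $O(q_*,Q,f)$ holds for every $f\in L^\infty(Z)$ with $f\perp Y_\bJ$, where
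\[
\bJ=\big(H+(q_*-q_1),\dots,H+(q_*-q_t)\big).
\]
The case $t=0$ is trivial. For $t\ge1$ we may assume that $q_t=0$. Then $\bJ=(\bJ',H+q_*)$ and $Q_1=\{q_1,\dots,q_{t-1}\}$. For generic $h$ we have $\partial_hq\in H$ for all $q\in Q_1\cup\{q_*\}$, and
\[
F_{n+h}F_n=T^{(q_*)_h(n)}\Big(T^{-\partial_hq_*(n)}f\cdot T^{q_*(h)}f\Big)\prod_{q\in Q_1}T^{q(n)}g_q\cdot T^{q_h(n)}T^{q(h)}g_q .
\]
By Lemma \ref{l:sep} there is a separable $\cB'\subseteq Z$, \emph{not depending on $h$}, such that $T^{-\partial_hq_*(n)}f$ is $Y\vee\cB'$-measurable for generic $n$. Let $\mathcal G$ be a countable dense subset of $L^\infty(\cB')$. By Lemma \ref{l:two}(a), for generic $h$ we have $g\,T^{q_*(h)}f\perp Y_{\bJ'}$ for all $g\in\mathcal G$.

The list attached to $(q_*)_h$ and $Q_1$ is $\bJ'$, because $\partial_hq_*\in H$. So the induction hypothesis and Step 1 give
\[
O\big((q_*)_h,\ \{q,q_h\mid q\in Q_1\},\ g\,T^{q_*(h)}f\big)\qquad\text{for all }g\in\mathcal G.
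\]
Since $T^{-\partial_hq_*(n)}f$ lies in the closed linear span of $L^\infty(Y)\cdot\mathcal G$, we obtain \eqref{e:goal}.

\smallskip
$\bullet$ \emph{Step 3: The general case.} We may assume that $Q\neq\emptyset$. Call $(q_*,Q)$ \emph{normalized} if $0\in Q$ and $\deg q\le\deg q_*$ for all $q\in Q$. Any pair becomes normalized after subtracting a $q_0\in Q$ that maximizes $\deg(q_*-q_0)$.

The \emph{weight} of a normalized pair is $(w_k,\dots,w_1)$, where $w_e$ is the number of cosets of $H^{(e-1)}$ containing an element of $Q\cup\{q_*\}$ of degree $e$. We use induction on the weight, in the lexicographic order. If $\deg q_*=1$, Step 2 applies. So let $e=\deg q_*\ge2$, and put
\[
S=Q_1\cup\{q_*\},\qquad S_h=S\cup\{q_h\mid q\in S\}.
\]

We claim that, for generic $h$, each of $q_*$ and $(q_*)_h$ is incongruent modulo $H$ to all the other members of $S_h$. They are incongruent to each other because $\deg\partial_hq_*=e-1\ge1$. For $q\in Q_1$, the residual finiteness of finitely generated abelian groups gives $N\in\sN$ with $q_*-q\notin H+N\,\sV$. As $\partial_h\sV\subseteq N\,\sV$ for generic $h$, the claim follows.

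Now $F_{n+h}F_n$ is a product of functions $T^{s(n)}f_s$, $s\in S_h$, with $f_s\in L^\infty(Z)$ independent of $n$. The functions attached to $q_*$ and $(q_*)_h$ are $f$ and $T^{q_*(h)}f$, and both are uniform. So it suffices to prove $O(s_*,S_h\setminus\{s_*\},f_{s_*})$ for one of the choices $s_*\in\{q_*,(q_*)_h\}$.

Let $e_1\ge1$ be the least degree in $S$. There are two cases.
\begin{itemize}
\item[(i)] Some $q_1\in S$ of degree $e_1$ has $\deg(q_*-q_1)=e$. Take this $q_1$, and let $s_*=q_*$.
\item[(ii)] There is no such element. Then $e_1=e$ and $S\subseteq q_*+H^{(e-1)}$. Take $q_1=q_*$ and $s_*=(q_*)_h$.
\end{itemize}
Subtracting $q_1$ from $(s_*,S_h\setminus\{s_*\})$ gives a normalized pair. In case (ii) this is because $S_h-q_1\subseteq H^{(e-1)}$ and $\deg\partial_hq_*=e-1$. Since $q_h\equiv q$ modulo $H^{(\deg q-1)}$, the entries $w_{e'}$ with $e'>e_1$ are unchanged, while $w_{e_1}$ drops by one. The induction hypothesis now gives \eqref{e:goal}.
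\end{proof}

\begin{cor}\label{c:ind}
Let $\cB\subseteq Z$ be separable, and suppose that $g-\E(g|Y)$ is uniform for every $g\in L^\infty(\cB)$. Let $a_1,\dots,a_t\in\cV$ be distinct modulo $H$. Then, for generic $n$, the identity
\[
\int\prod_iT^{a_i(n)}g_i\,d\mu=\int\prod_iT^{a_i(n)}\E(g_i|Y)\,d\mu
\]
holds for all $g_1,\dots,g_t\in L^\infty(Y\vee\cB)$.
\end{cor}

\begin{proof}
Apply Proposition \ref{p:pet} to $g-\E(g|Y)$, for $g$ in a countable dense subset of $L^\infty(\cB)$. For generic $n$, it shows that each $T^{a_i(n)}\cB$ is conditionally independent over $Y$ of the join of the others. The same is then true of the $\sigma$-algebras $Y\vee T^{a_i(n)}\cB$.
\end{proof}

\section{Lifting multiple recurrence to an extension}\label{s:lift}

Let $\cV$ be admissible. A factor $Y$ is \emph{$\cV$-recurrent} if, for every $B\in Y$ with $\mu(B)>0$ and every finite $Q\subseteq\cV$,
\[
\mu\Big(\bigcap_{q\in Q}T^{-q(n)}B\Big)>0\quad\text{for generic }n.
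\]
By (G2), this measure is constant on a generic set. An internal subgroup $H$ is \emph{$\cV$-good} if $\cZ_{\bH,H}$ is $\cV$-recurrent for every list $\bH$ such that $\cZ_\bH$ is $\cV$-recurrent.

\begin{lem}\label{l:rec}
{\rm(a)} The join of an increasing sequence of $\cV$-recurrent factors is $\cV$-recurrent.

{\rm(b)} Let $Y$ be $\cV$-recurrent, let $B\in Y$ have positive measure, and let $E$ be generic. Let $U$ be a finite set of maps of the form
\[
u(n_1,\dots,n_r)=\sum_{\emptyset\ne\beta\subseteq[r]}q_\beta(n_\beta),\qquad q_\beta\in\cV.
\]
Then there are $n_1,\dots,n_r$ such that $n_\beta\in E$ for all non-empty $\beta\subseteq[r]$ and $\mu(\bigcap_{u\in U}T^{-u(n_1,\dots,n_r)}B)>0$.
\end{lem}

\begin{proof}
(a) Given $B$ and $Q$, the martingale theorem provides a member $Y_t$ of the sequence for which $B'=\{\E(1_B|Y_t)>1-1/(2|Q|)\}$ has positive measure. Then $\mu(\bigcap_qT^{-q(n)}B)\ge\frac12\mu(\bigcap_qT^{-q(n)}B')$ for all $n$.

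(b) Let $N\,\sV\subseteq\cV$. We choose $n_1,n_2,\dots$ in $N\,\sG$ successively. At stage $i$ we require that $n_\beta\in E$ and $E-n_\beta$ is generic for all non-empty $\beta\subseteq[i]$, and that
\[
B_i=\bigcap_{u\in U}T^{-u(n_1,\dots,n_i,0,\dots,0)}B
\]
has positive measure. Note that $B_0=B$. Given $n_1,\dots,n_{i-1}\in N\,\sG$, each map
\[
q_u(n)=u(n_1,\dots,n_{i-1},n,0,\dots,0)-u(n_1,\dots,n_{i-1},0,\dots,0)
\]
belongs to $\cV$. Moreover, $B_i\supseteq\bigcap_uT^{-q_u(n_i)}B_{i-1}$. By recurrence and (G3), a generic $n_i$ meets all the requirements.
\end{proof}

\begin{prop}\label{p:lift}
If $H+q$ is $\cV$-good for every $q\in\cV\setminus H$, then $H$ is $\cV$-good.
\end{prop}

\begin{proof}
Let $\cZ_\bH$ be $\cV$-recurrent, let $A\in\cZ_{\bH,H}$ have positive measure, put $f=1_A$, and let $Q\subseteq\cV$ be finite.

\smallskip
$\bullet$ \emph{Step 1: Reduction to stable $H$.} Suppose that $H$ is not stable. By (G2), there is $q\in H$ with $\partial_hq\in\cV\setminus H$ for generic $h$. The function $f$ is an $L^2$ limit of functions that are almost periodic over $\cZ_\bH$ along a single $H$-large $\Lambda$. By (G3), for generic $h$ and generic $n$,
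\[
\partial_hq(n)=q(n+h)-q(n)-q(h)\in\Lambda.
\]
Corollary \ref{c:box}(b) shows that $A\in\cZ_{\bH,H+\partial_hq}$ for generic $h$. This factor is $\cV$-recurrent by hypothesis, so we are done in this case. From now on $H$ is stable.

\smallskip
$\bullet$ \emph{Step 2: Choosing the base factor.} By Lemma \ref{l:sep} there is a separable $\cB\subseteq\cZ_{\bH,H}$ such that, for each $b\in H$, the function $T^{b(n)}f$ is $\cZ_\bH\vee\cB$-measurable for generic $n$.

Let $Y^\infty$ be the join of the factors $\cZ_{\bH,\bJ}$ over all finite lists $\bJ$ in $\mathcal H$. Since $\cB$ is separable, countably many of these factors suffice to make all $\E(g|Y^\infty)$, $g\in L^\infty(\cB)$, measurable. Concatenate the corresponding lists into a sequence $H_1',H_2',\dots$, and define $Y$ and $Z$ as in Section \ref{s:pet}. Then $\cB\subseteq Z$. For $g\in L^\infty(\cB)$ we have $\E(g|Y)=\E(g|Y^\infty)$, so $g-\E(g|Y)$ is uniform. By the hypothesis and Lemma \ref{l:rec}(a), $Y$ is $\cV$-recurrent.

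Choose $a_1,\dots,a_I\in\cV$, distinct modulo $H$, and $b_1,\dots,b_J\in H\cap\cV$ such that $Q\subseteq\{a_i+b_j\}$. By Corollary \ref{c:ind}, for generic $n$,
\begin{equation}\label{e:rho}
\rho(n):=\int\prod_{i,j}T^{a_i(n)+b_j(n)}f\,d\mu=\int\prod_iT^{a_i(n)}\E\Big(\prod_jT^{b_j(n)}f\,\Big|\,Y\Big)d\mu .
\end{equation}
It remains to prove that the generic value of $\rho$ is positive.

\smallskip
$\bullet$ \emph{Step 3: Defining the colors.} Choose $\kappa>0$ such that $\{\E(f|Y)>\kappa\}$ has positive measure, and let $\epsilon=\kappa/(6J)$. Take $f'$, almost periodic over $Y$ along an $H$-large $\Lambda$, and take $g_l,\theta$ as in \eqref{e:ap} for $f'$. We choose them with $\int|f-f'|$ and $\int\theta$ so small that
\[
B=\{\E(f|Y)>\kappa\}\cap\{\E(|f-f'|\,|\,Y)<\epsilon\}\cap\{\E(\theta|Y)<\epsilon\}
\]
has positive measure.

Round the coefficients $\phi_l$ in \eqref{e:ap} to a fine finite grid. This gives functions $\psi_1,\dots,\psi_L$ and, for each $\lambda\in\Lambda$, a $Y$-measurable map $\chi_\lambda\colon\Omega\to[L]$ such that $|T^\lambda f'-\psi_l|\le\theta+\epsilon$ a.e.\ on $\{\chi_\lambda=l\}$. By the triangle inequality, for $\lambda,\lambda'\in\Lambda$,
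\begin{equation}\label{e:close}
\E\big(|T^\lambda f-T^{\lambda'}f|\,\big|\,Y\big)<6\epsilon\quad\text{a.e.\ on }B\cap T^{-\lambda}B\cap T^{-\lambda'}B\cap\{\chi_\lambda=\chi_{\lambda'}\}.
\end{equation}

\smallskip
$\bullet$ \emph{Step 4: Finding a monochromatic configuration.} Let $E$ be a generic set on which $\rho$ is constant, \eqref{e:rho} holds, and $b_j(n)\in\Lambda$ for all $j$. Apply Lemma \ref{l:phj} with $L$ colors to the $IJ$ maps $(a_i,b_j)\colon\sG\to G\times G$. By Lemma \ref{l:rec}(b), we can choose $n_1,\dots,n_r$ with all $n_\beta\in E$, in such a way that for the resulting $W\subseteq G\times G$ the set
\[
C=\bigcap_{(v,w)\in W}\big(T^{-v}B\cap T^{-v-w}B\big)
\]
has positive measure. All second coordinates of elements of $W$ lie in $\Lambda$.

For $x\in C$, give $(v,w)\in W$ the color $\chi_w(T^vx)$. There are only finitely many possible outcomes of Lemma \ref{l:phj}. Hence there are $(v,w)\in W$, an element $n=n_\gamma\in E$, and a set $C'\subseteq C$ of positive measure, such that for every $x\in C'$ the points $(v+a_i(n),w+b_j(n))$ lie in $W$ and have the same color.

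Fix $i$, let $x\in C'$, and put $y=T^{v+a_i(n)}x$. Then $y$ and all the points $T^{w+b_j(n)}y$ lie in $B$, and $\chi_{w+b_j(n)}(y)$ does not depend on $j$. As $f$ is an indicator function, \eqref{e:close} gives, for a.e.\ $x\in C'$,
\[
\E\Big(\prod_jT^{w+b_j(n)}f\,\Big|\,Y\Big)(y)\ge\E\big(T^{w+b_1(n)}f\,\big|\,Y\big)(y)-6J\epsilon>\kappa-6J\epsilon=0.
\]
Thus the last integrand in \eqref{e:rho}, composed with $T^{v+w}$, is positive a.e.\ on $C'$. So $\rho(n)>0$. Since $n\in E$, this is the generic value of $\rho$.
\end{proof}

\section{Completion of the proof of Theorem \ref{t:main}}\label{s:end}

The internal subgroups of $\sV$ do not satisfy the ascending chain condition. We get around this by shrinking the admissible group.

\begin{prop}\label{p:good}
Every internal subgroup $H\le\sV$ is $\cV$-good for every admissible $\cV$.
\end{prop}

\begin{proof}
Suppose not. Among the pairs $(H,\cV)$ for which the statement fails, choose one with $H$ of maximal rank. The failure is witnessed by a list $\bH$, a set in $\cZ_{\bH,H}$ and a finite $Q\subseteq\cV$. Let
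\[
\overline H=\{q\in\sV\mid Mq\in H\text{ for some }M\in\sN\}.
\]
Choose $N\in\sN$ with $N\,\sV\subseteq\cV$ and $N\overline H\subseteq H$. Put $\cV'=\langle Q\rangle+N\,\sV$, where $\langle Q\rangle$ is the span of $Q$ over the ordinary integers. Then $\cV'$ is admissible and $Q\subseteq\cV'\subseteq\cV$, so $H$ is not $\cV'$-good.

Applying Proposition \ref{p:lift} repeatedly, we obtain groups $H_0=H$ and $H_{i+1}=H_i+q_i$, with $q_i\in\cV'\setminus H_i$, none of which is $\cV'$-good. By the maximality of the rank, they all lie in $\overline H$.

The group $\cV'/N\,\sV$ is finitely generated, so the images in it of the groups $H_i\cap\cV'$ stabilize. Hence, for some $i$, we can write $q_i=q+Nq'$ with $q\in H_i$ and $q'\in\sV$. Then $Nq'\in\overline H$, so $q'\in\overline H$ and $Nq'\in H$. This gives $q_i\in H_i$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
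Write $q_j(n)=\sum_\sigma v_{j,\sigma}n^\sigma$, where $\sigma$ runs through the multi-indices with $1\le|\sigma|\le k$. Pull the action back along the homomorphism that sends the basis vector indexed by $(j,\sigma)$ to $v_{j,\sigma}$. This allows us to assume that $D$ is determined by $d,k,\ell$. Passing to the factor generated by $A$, we may assume that the space is standard Borel.

Every IP set belongs to an idempotent ultrafilter. It therefore suffices to bound
\begin{equation}\label{e:lim}
\lim_n\mu(A\cap T^{-q_1(n)}A\cap\dots\cap T^{-q_\ell(n)}A)
\end{equation}
from below by a positive constant, uniformly over all systems, polynomials, idempotents $\p$, and sets with $\mu(A)\ge\delta$.

If this is impossible, choose for each $m$ an example in which \eqref{e:lim} is less than $1/m$, and form the ultraproduct. We obtain $A\subseteq\Omega$ with $\mu(A)\ge\delta$ and $Q=\{0,q_1,\dots,q_\ell\}\subseteq\sV$ such that, by (G2), $\mu(\bigcap_{q\in Q}T^{-q(n)}A)=0$ for generic $n$.

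On the other hand, the trivial factor $\cZ_\emptyset$ is $\sV$-recurrent, and $\{0\}$ is $\sV$-good by Proposition \ref{p:good}. So $K_{\{0\}}(\cZ_\emptyset)$, which is the whole Loeb $\sigma$-algebra, is $\sV$-recurrent. This is a contradiction.
\end{proof}

\section{The proofs of Corollaries \ref{c:indep} and \ref{c:dep}}\label{s:cor}

\begin{proof}[Proof of Corollary \ref{c:indep}]
Put $\delta'=\delta^{\ell+1}/2$ and $c'=\min\{\delta',c(d,k,\ell,\delta')\}$. We may assume that $\epsilon\le\delta'$. The proof of \cite[Theorem 4.1]{BZ} provides $\eta>0$, reals $\alpha_1,\dots,\alpha_t$ and a set $F_0$ with $d^*(F_0)=0$, such that
\[
\mathcal C=\{n\mid\operatorname{dist}(p_j(n)\alpha_s,\Z)<\eta\text{ for all }j,s\}
\]
is syndetic and $I_A>\mu^{\ell+1}(A)-\epsilon$ on $\mathcal C\setminus F_0$.

Take $u=0$ if the constant terms vanish, and any $u\in\mathcal C\setminus F_0$ otherwise. In both cases $u\in\mathcal C$ and $I_A(u)\ge\delta'$. The polynomials $p_j'(n)=p_j(u+n)-p_j(u)$ vanish at $0$, so $\mathcal C-u$ is IP$_0^*$ by \cite[Theorem 3.4]{BZ}.

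The set $A'=A\cap\bigcap_jT_j^{-p_j(u)}A$ has measure at least $\delta'$, and
\[
I_A(u+n)\ge\mu\Big(A'\cap\bigcap_jT_j^{-p'_j(n)}A'\Big).
\]
By Theorem \ref{t:main}, $\{I_A>c'\}-u$ is IP$^*$. Hence so is $E=(\mathcal C\cap\{I_A>c'\})-u$. With $F=F_0-u$ we have $E\cup F\supseteq\mathcal C-u$, so $E$ is also A-IP$_0^*$. The two inequalities hold by construction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:dep}]
Let $c=c(1,k,\ell,\delta)$ and $\eta=c/8$. By \cite[Theorem 1.1]{AH}, each of the sequences $I_A(n)$ and $I_A(-n)$, $n\in\N$, is the sum of a uniform limit of nilsequences and a sequence that tends to $0$ in uniform density. So there are real nilsequences $\psi_+,\psi_-$ on $\Z$ and a set $F$ with $d^*(F)=0$ such that, outside $F$, we have $|I_A-\psi_+|<\eta$ on $\N$ and $|I_A-\psi_-|<\eta$ on $-\N$.

In a nilsystem, the return times of a point to any of its neighborhoods form an IP$_0^*$ set \cite{BL18}. Hence
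\[
S=\{n\mid|\psi_+(n)-\psi_+(0)|<\eta,\ |\psi_-(n)-\psi_-(0)|<\eta\}
\]
is IP$_0^*$. By Theorem \ref{t:main}, $S\cap\{I_A>c\}$ is IP$^*$, hence syndetic. So it has both positive and negative elements outside $F$. It follows that $\psi_\pm(0)>c-2\eta$. Therefore $I_A>c-4\eta=c/2$ on $S\setminus(F\cup\{0\})$, which gives the A-IP$_0^*$ property. The IP$^*$ property is contained in Theorem \ref{t:main}.
\end{proof}

\section{The proof of Theorem \ref{t:erg}}\label{s:erg}

As in \cite{BHK,BZ}, we use a set of Behrend type in the fiber of a skew product. To obtain ergodicity, we take the base to be an odometer.

Choose $z\in\Z^d$ such that $0$, $a=p_1(z)$ and $b=p_2(z)$ are distinct. Put $P_0(x)=x$ and $P_j(x)=p_j(xz)$ for $j=1,2$. Let $k$ bound the degrees of these polynomials.

\smallskip
$\bullet$ \emph{Step 1: The fiber.} Let $c_1<c_2<c_3$ be the numbers $0,a,b$, and let $M$ be a large prime. Behrend's construction (see \cite[Lemma 5.2]{BZ}) gives a set $B$ of positive integers not exceeding $M/(c_3-c_1)$, with $|B|=M^{1-o(1)}$, in which the equation
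\[
(c_3-c_2)y_1+(c_2-c_1)y_3=(c_3-c_1)y_2
\]
has only constant solutions. Viewed in $\Z/M\Z$, the set $B$ contains no triple $y,\,y+a\zeta,\,y+b\zeta$ with $\zeta\ne0$. Fix $M$ so large that $1/M\le\eta:=(|B|/M)^r/4$.

\smallskip
$\bullet$ \emph{Step 2: The cocycle.} Let $(n_i)$ be a rapidly growing sequence with $M\mid n_1$ and $Mn_i^k\mid n_{i+1}$. Let $K=\varprojlim\Z/n_i\Z$, with Haar measure. For $x\in K$, let $x_i\in[0,n_{i+1})$ be its residue modulo $n_{i+1}$. Define $\Z/M\Z$-valued functions
\[
\xi_i(x)=\lfloor Mx_i/n_{i+1}\rfloor,\qquad\psi_i(x)=\xi_i(x)\sum_{e=1}^k\lfloor x_i/n_i^e\rfloor .
\]
The $\xi_i$ are independent and uniformly distributed. Also, $\psi_i(x+1)=\psi_i(x)$ unless $n_i\mid x_i+1$. So $\phi(x)=\sum_i(\psi_i(x+1)-\psi_i(x))$ is a finite sum for a.e.\ $x$. On $X=K\times\Z/M\Z$, with Haar measure $\mu$, put
\[
T(x,y)=(x+1,y+\phi(x)).
\]

Let $P\in\{P_0,P_1,P_2\}$, let $\alpha\subseteq\N$ be finite and non-empty, and fix $i$. Put $h=n_{\alpha\cap[1,i-1]}$. Modulo $n_{i+1}$, we have $P(n_\alpha)\equiv\sum_{e=0}^kt_en_i^e$, where the $t_e$ are as follows. If $i\in\alpha$, they are the coefficients of $P(h+\cdot)$, which are congruent modulo $M$ to those of $P$. If $i\notin\alpha$, then $t_0=P(h)$ and the others vanish. In both cases $|t_e|\le C_i$, where $C_i$ depends only on the polynomials and on $n_1,\dots,n_{i-1}$.

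Discard a set of $x$ of measure $O_{k,M}(C_i/n_i+C_in_i^k/n_{i+1})$ on which carries occur. For the remaining $x$, adding $P(n_\alpha)$ leaves $\xi_i$ unchanged and increases $\lfloor x_i/n_i^e\rfloor$ by $\sum_{e'\ge e}t_{e'}n_i^{e'-e}\equiv t_e\pmod M$. So
\[
\psi_i(x+P(n_\alpha))-\psi_i(x)=1_\alpha(i)\,P(1)\,\xi_i(x).
\]
We let $(n_i)$ grow so fast that the discarded set has measure less than $\eta2^{-i-1}$. Summing over $i$, we find that outside a set of $x$ of measure less than $\eta/2$,
\begin{equation}\label{e:T}
T^{P(n_\alpha)}(x,y)=\big(x+P(n_\alpha),\,y+P(1)\zeta_\alpha(x)\big),\qquad\zeta_\alpha=\sum_{i\in\alpha}\xi_i .
\end{equation}

\smallskip
$\bullet$ \emph{Step 3: Small intersections.} Let $A=K\times B$. The function $\zeta_\alpha$ is uniformly distributed, $P_1(1)=a$ and $P_2(1)=b$. By \eqref{e:T} and the choice of $B$,
\[
\mu\big(A\cap T^{-p_1(n_\alpha z)}A\cap T^{-p_2(n_\alpha z)}A\big)\le\eta+1/M\le\mu^r(A)/2 .
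\]
The points $n_\alpha z$ form an IP set in $\Z^d$.

\smallskip
$\bullet$ \emph{Step 4: Ergodicity.} Translation by $1$ is ergodic on $K$. If $T$ were not ergodic, Fourier expansion in $y$ would give an invariant function $u(x)\chi(y)$, with $|u|=1$ and $\chi$ a non-trivial character of $\Z/M\Z$. Apply \eqref{e:T} with $P=P_0$ and $\alpha=\{i\}$. It shows that $u(x)=u(x+n_i)\chi(\xi_i(x))$ outside a set of measure less than $\eta/2\le1/8$.

Since $n_i\to0$ in $K$, the quotient $u(x)/u(x+n_i)$ tends to $1$ in measure. But $\chi(\xi_i)$ is uniformly distributed on the $M$-th roots of unity, so it stays at a fixed distance from $1$ with probability at least $1/2$. This contradiction completes the proof.\qed

\begin{thebibliography}{99}\small
\bibitem{AH} J. Andreevski and F. Hern\'andez, \emph{On the structure of polynomial multicorrelation sequences arising from nilpotent actions}, arXiv:2610.22076.
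\bibitem{Be} V. Bergelson, \emph{Weakly mixing PET}, Ergodic Theory Dynam. Systems 7 (1987).
\bibitem{BFM} V. Bergelson, H. Furstenberg and R. McCutcheon, \emph{IP-sets and polynomial recurrence}, Ergodic Theory Dynam. Systems 16 (1996).
\bibitem{BHK} V. Bergelson, B. Host and B. Kra, \emph{Multiple recurrence and nilsequences}, Invent. Math. 160 (2005).
\bibitem{BL96} V. Bergelson and A. Leibman, \emph{Polynomial extensions of van der Waerden's and Szemer\'edi's theorems}, J. Amer. Math. Soc. 9 (1996).
\bibitem{BL99} V. Bergelson and A. Leibman, \emph{Set-polynomials and polynomial extension of the Hales--Jewett theorem}, Ann. of Math. 150 (1999).
\bibitem{BL18} V. Bergelson and A. Leibman, \emph{IP$_r^*$-recurrence and nilsystems}, Adv. Math. 339 (2018).
\bibitem{BM} V. Bergelson and R. McCutcheon, \emph{An ergodic IP polynomial Szemer\'edi theorem}, Mem. Amer. Math. Soc. 146 (2000), no. 695.
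\bibitem{BZ} V. Bergelson and R. Zelada, \emph{Sets of large values of polynomial multi-correlation functions}, arXiv:2605.23050.
\bibitem{Fa} S. Farhangi, \emph{Sharp $s$-nice recurrence without the van der Corput property}, arXiv:2611.28496.
\bibitem{FrKr} N. Frantzikinakis and B. Kra, \emph{Ergodic averages for independent polynomials and applications}, J. London Math. Soc. 74 (2006).
\bibitem{FrKu} N. Frantzikinakis and B. Kuca, \emph{Joint ergodicity for commuting transformations and applications to polynomial sequences}, Invent. Math. 239 (2025).
\bibitem{FK85} H. Furstenberg and Y. Katznelson, \emph{An ergodic Szemer\'edi theorem for IP-systems and combinatorial theory}, J. Anal. Math. 45 (1985).
\bibitem{FK91} H. Furstenberg and Y. Katznelson, \emph{A density version of the Hales--Jewett theorem}, J. Anal. Math. 57 (1991).
\bibitem{HS} N. Hindman and D. Strauss, \emph{Algebra in the Stone--\v Cech compactification}, 2nd ed., de Gruyter, 2012.
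\bibitem{HoSh} B. Holikov and O. Shalom, \emph{IP$_{\rm rat}$-polynomial recurrence and large intersections}, arXiv:2607.09358.
\bibitem{Ho} B. Host, \emph{Ergodic seminorms for commuting transformations and applications}, Studia Math. 195 (2009).
\bibitem{HK} B. Host and B. Kra, \emph{Nonconventional ergodic averages and nilmanifolds}, Ann. of Math. 161 (2005).
\bibitem{KS} B. Kra and O. Shalom, \emph{Ergodic averages and the large intersection property along IP sets}, arXiv:2506.17771.
\bibitem{Le} A. Leibman, \emph{Convergence of multiple ergodic averages along polynomials of several variables}, Israel J. Math. 146 (2005).
\bibitem{Sch} C. Schnell, \emph{Idempotent ultrafilters and polynomial recurrence}, arXiv:0711.0484.
\bibitem{Tao} T. Tao, \emph{A quantitative ergodic theory proof of Szemer\'edi's theorem}, Electron. J. Combin. 13 (2006).
\bibitem{TZ} T. Tao and T. Ziegler, \emph{Concatenation theorems for anti-Gowers-uniform functions and Host--Kra characteristic factors}, Discrete Anal. (2016).
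\end{thebibliography}

\end{document}
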